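# Heat kernels of diffusions with general jump measures: two-sided bounds under a sharp logarithmic condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniformly elliptic operator perturbed by a drift and by a measurable jump kernel lying between two Lévy measures $\nu_-\le\nu$. Its heat kernel is bounded below and above by time-dilated heat kernels of the corresponding Lévy operators with Gaussian part. The only condition on the measures is $\int_{|z|\le1}|z|^2\log(1/|z|)\,\nu(dz)<\infty$, and this condition is necessary. For even perturbations of the Laplacian, the comparison holds with no dilation and with an explicit factor. We also determine the exact exponent in the finite range case.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$, $B_r=\{|x|\le r\}$, $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and
$$D_zf(x)=f(x+z)-f(x)-\mathbf 1_{|z|\le1}\,z\cdot\nabla f(x).$$
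For a Lévy measure $\nu$, put $L_\nu f=\int D_zf\,\nu(dz)$. Let $\pi^\nu_t$ be the law at time $t$ of the Lévy process with generator $L_\nu$, and set $p^\nu_t=g_t*\pi^\nu_t$. Thus $p^\nu_t(y-x)$ is the heat kernel of $\Delta+L_\nu$.

We study $\mathcal L_t=\mathcal A_t+\mathcal S_t$, where
$$\mathcal A_tf=\sum_{i,j}a_{ij}(t,x)\partial_{ij}f,\qquad \mathcal S_tf=v(t,x)\cdot\nabla f+\int D_zf(x)\,k(t,x,z)\,\nu(dz).\tag{1.1}$$
All coefficients are Borel, and $|k|\le1$. The hypotheses are as follows.

**(A)** The symmetric matrix $A=(a_{ij})$ is bounded, uniformly elliptic, and Hölder continuous in $x$ uniformly in $t$.

**(V)** The drift $v$, extended by zero to negative times, is in the parabolic Kato class. That is, for every $\lambda>0$,
$$\kappa_\lambda(\tau):=\sup_{s,x,\pm}\int_0^\tau r^{-1/2}\int g_{\lambda r}(w-x)\,|v(s\pm r,w)|\,dw\,dr\to0\quad\text{as }\tau\to0.$$

**(L)** $\displaystyle\int_{|z|\le1}|z|^2\log(1/|z|)\,\nu(dz)<\infty$.

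A kernel is a Borel function $F(s,x;t,y)$, $0\le s<t$. We write $\tau=t-s$. Operators act on the variables $(s,x)$, $F_{s,t}$ denotes the integral operator of $F$, and
$$(F\star H)(s,x;t,y)=\int_s^t\!\!\int F(s,x;r,w)H(r,w;t,y)\,dw\,dr.$$
Let $Z$ be the heat kernel of $\mathcal A$.

### 1.2 Previous results

Wang [W] treated $A=I$, $v=0$ and the jump kernel $b(x,z)|z|^{-d-\beta}dz$, with $0<\beta<2$ and $b$ bounded and even in $z$. That paper constructs the heat kernel $q^b$ and bounds it above. For $b\ge0$ and $t\le1$ it proves two-sided bounds by spatially dilated heat kernels of $\Delta+c\Delta^{\beta/2}$. For finite range jumps it obtains tails $(t/r)^{cr}$, $r=|x-y|$, with different unspecified constants $c$ on the two sides.

The strongest extension I know is due to Chen, Hu, Xie and Zhang [CHXZ]. For $d\ge2$ they allow (A), a Kato class drift, and a time-dependent, non-even $b$, with a cancellation condition when $\beta=1$. Their reference measure is still $|z|^{-d-\beta}dz$. For jumps of range one, their lower and upper tails are $(t/r)^{8r}$ and $(t/r)^{r/8}$.

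Two-sided bounds for symmetric diffusions with stable-like jumps are in [SV, CK], and bounds for finite jump activity are in [KNT]. For general jump kernels, Chen and Meng [CM] recently proved Hölder estimates and, under a comparability condition, Harnack inequalities. I know of no two-sided heat kernel bound for (1.1) with a general $\nu$.

### 1.3 New results

**Theorem 1.** *Assume (A), (V) and (L).*

*(a) There is a jointly continuous kernel $q$ that satisfies the Chapman–Kolmogorov equation, the Duhamel equation $q=Z+q\star\mathcal SZ$ for small $\tau$, and*
$$|q(s,x;t,y)|\le Ce^{C\tau}\,p^\nu_{\Theta\tau}(y-x).\tag{1.2}$$
*No other kernel has these three properties, for any $C,\Theta$. The operators $Q_{s,t}$ with kernel $q$ satisfy*
$$Q_{s,t}f-f=\int_s^tQ_{s,r}\mathcal L_rf\,dr,\qquad f\in C_b^2.\tag{1.3}$$
*In particular $Q_{s,t}1=1$.*

*(b) If $k(t,x,z)\ge k_-(z)\ge0$ and $\nu_-=k_-\nu$, then*
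$$q(s,x;t,y)\ge C^{-1}e^{-C\tau}\,p^{\nu_-}_{\theta\tau}(y-x).\tag{1.4}$$

*The constants $C,\Theta,\theta>0$ depend only on $A$, $v$ and $\nu$.*

No scaling, symmetry, absolute continuity or tail condition is imposed. The theorem covers cylindrical, atomic and one-sided measures. It also covers $|z|^{-d-2}\log^{-\gamma}(e/|z|)\mathbf 1_{|z|\le1}dz$ for $\gamma>2$, whose small jumps have no finite moment of order below two. For stable $\nu$, combined with the estimates of $p^\nu$ in [SV], it gives two-sided bounds of the form in [W, CHXZ] without the cancellation condition.

**Theorem 2.** *In Theorem 1(b), suppose that $A=I$, $v=0$, $\nu$ is symmetric, and $k,k_-$ are even in $z$. Put*
$$\Phi(\tau)=\int_0^\tau\!\!\int\big(1-e^{-|z|^2/4r}\big)\,(\nu-\nu_-)(dz)\,dr.$$
*Then for all $\tau>0$ and all $x,y$,*
$$e^{-\Phi(\tau)}\,p^{\nu_-}_\tau(y-x)\le q(s,x;t,y)\le e^{\Phi(\tau)}\,p^\nu_\tau(y-x).$$

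Here $\Phi(0+)=0$, and $\Phi(\tau)=o(\tau)$ as $\tau\to\infty$. Both inequalities are equalities when $\nu_-=\nu$.

**Theorem 3.** *Let $A=I$, $v=0$, and let $\nu$ be any Lévy measure that violates (L).*

*(a) There is a $\{0,1\}$-valued $k$, even in $z$ if $\nu$ is symmetric, with the following properties. On each time interval $[0,t]$ with $t<1$ it vanishes for small $|z|$, so that Theorem 1 defines $q$ there. However,*
$$\limsup_{t\uparrow1,\ y\to0}q(0,0;t,y)=\infty.$$

*(b) Let $d\ge2$ and let $\nu$ be symmetric. Then no constants $C,\Theta$ make (1.2) true for all time-independent, even, $\{0,1\}$-valued $k$ that vanish for small $|z|$.*

Thus, in every dimension, Theorem 1 holds for a Lévy measure if and only if that measure satisfies (L). The estimates also improve on [W, CHXZ] in their own settings.

**Corollary 4.** *(a) For Wang's operator with $0\le m\le b\le M$, and all $t>0$,*
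$$e^{-c(M-m)t^{1-\beta/2}}q^m(t,x,y)\le q^b(t,x,y)\le e^{c(M-m)t^{1-\beta/2}}q^M(t,x,y),$$
*where $q^m,q^M$ correspond to constant $b$, and $c=(1-\beta/2)^{-1}\int(1-e^{-|z|^2/4})|z|^{-d-\beta}dz$.*

*(b) Assume (A) and (V), and let the jump kernel be $b(t,x,z)|z|^{-d-\beta}\mathbf 1_{|z|\le1}dz$ with $0<m\le b\le M$. For $\tau\le1$ and $r=|x-y|\ge1$,*
$$C^{-r}\,\tau\,\vartheta^{\,r}\le q(s,x;t,y)\le C^r\,\tau\,\vartheta^{\,r-1},\qquad \vartheta=\frac{\tau}{er}\Big(\log\frac{er}\tau\Big)^{-(d+1)/2}.$$
*For each fixed non-integer $r>1$, we have $q\asymp\tau^{\lceil r\rceil}$ as $\tau\to0$.*

**Method.** The main tool is the log-semiconvexity of Gaussian mixtures, which is the Euclidean case of the inequalities of Li–Yau [LY] and Hamilton [H]. It replaces the explicit convolution estimates of [W, CHXZ], which are unavailable for general $\nu$. I also use three known ideas: majorizing a perturbation series by a second transition density [BS], adding large jumps as in Meyer's construction [M], and comparing generators through convexity (cf. [BR]).

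### 1.4 Quoted facts

We use the following from [CHXZ, Theorems 2.3, 1.1 and 1.3], under (A).

**(Z1)** $Z$ is continuous, nonnegative, $C^2$ in $x$, and satisfies Chapman–Kolmogorov. For $f\in C_b^2$, $Z_{s,t}f-f=\int_s^tZ_{s,r}\mathcal A_rf\,dr$.

**(Z2)** There are $\Lambda\ge1$ and $C,c_*>0$ such that, for $\tau\le1$,
$$|\nabla_x^jZ|\le C\tau^{-j/2}g_{\Lambda\tau/2}(y-x)\quad(j=0,1,2),\qquad Z\ge2c_*\tau^{-d/2}\ \text{ if }|x-y|\le3\sqrt\tau.$$

**(Z3)** If $v$ is bounded, the equation $q=Z+q\star(v\cdot\nabla Z)$ has a nonnegative solution that satisfies Chapman–Kolmogorov and a Gaussian upper bound on bounded time intervals.

These are stated in [CHXZ] for $d\ge2$. For $d=1$, apply them to $\mathcal A+\partial_{x_2}^2$ and integrate out the second coordinate.

## 2. A majorant

Sections 2–5 assume (A), (V) and (L). For $0<r\le1$ set
$$\sigma_0(r)=\nu(|z|>\sqrt r),\qquad \sigma_1(r)=\int_{\sqrt r<|z|\le1}|z|\,\nu(dz),\qquad\sigma_2(r)=\int_{|z|\le\sqrt r}|z|^2\,\nu(dz),$$
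$$\omega(r)=\sigma_0(r)+r^{-1/2}\sigma_1(r)+r^{-1}\sigma_2(r),\qquad\Omega(r)=\int_0^r\omega(\rho)\,d\rho.$$
The contribution of each $z$ to $\omega(r)$ is nonincreasing in $r$. By Fubini's theorem and (L),
$$\Omega(1)=\nu(|z|>1)+\int_{|z|\le1}|z|^2\big(3+2\log(1/|z|)\big)\nu(dz)<\infty.$$
Hence $r\omega(r)\le\Omega(r)\to0$ as $r\to0$.

Since $|x+h|^2/(a+c)\le|x|^2/a+|h|^2/c$, we have
$$g_a(x)\le(1+c/a)^{d/2}\,e^{|h|^2/4c}\,g_{a+c}(x+h).\tag{2.1}$$
Write $J_ru(x)=\int_{|z|>\sqrt r}u(x+z)\,\nu(dz)$.

**Lemma 5.** *Let $u=g_a*\mu$, where $\mu$ is a probability measure, and let $\xi=\nabla\log u(x)$. Then*
$$u(x+z)\ge u(x)\,e^{\xi\cdot z-|z|^2/4a},\qquad\Delta u\ge\Big(|\xi|^2-\frac d{2a}\Big)u.\tag{2.2}$$
*If $\varepsilon>0$, $r\le a\wedge1$ and $\Omega(r)\le\varepsilon$, then*
$$0\le J_ru\le(L_\nu+\varepsilon\Delta)u+\Big(2\omega(r)+\frac{\varepsilon d}{2a}\Big)u.\tag{2.3}$$

*Proof.* Under the probability measure $\mu_x(dw)=g_a(x-w)\mu(dw)/u(x)$, the vector $(w-x)/2a$ has mean $\xi$, and
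$$u(x+z)=u(x)\,e^{-|z|^2/4a}\int e^{z\cdot(w-x)/2a}\mu_x(dw).$$
Jensen's inequality gives the first part of (2.2). Hence $\nabla^2\log u\ge-I/2a$, which gives the second.

By (2.2), $D_zu\ge-|z|^2u/4a$ for $|z|\le\sqrt r$. Therefore
$$L_\nu u\ge J_ru-\big(\sigma_2/4a+\sigma_0+\sigma_1|\xi|\big)u\ge J_ru-(\omega+\sigma_1|\xi|)u.$$
Now $\sigma_1|\xi|\le\varepsilon|\xi|^2+\sigma_1^2/4\varepsilon$ and $\sigma_1^2\le r\omega^2\le\varepsilon\omega$. Bounding $|\xi|^2u$ by (2.2) proves (2.3). ∎

Put $G_{a,c}=g_a*\pi_c^\nu$. For fixed $y$, the function $u(x)=G_{a,c}(y-x)$ is of the type in Lemma 5. It satisfies $\partial_au=\Delta u$ and $\partial_cu=L_\nu u$.

**Lemma 6.** *Let $K>0$, $0<a\le a'\le1$, $K\Omega(a')\le1$ and $0\le c'-c\le K(a'-a)$. Then $G_{a,c}\le(a'/a)^{2+d/2}G_{a',c'}$.*

*Proof.* Parametrize the segment from $(a,c)$ to $(a',c')$ by its first coordinate $\alpha$. Along it, $du/d\alpha$ is a convex combination of $\Delta u$ and $\Delta u+KL_\nu u$. Both are at least $-(2+d/2)u/\alpha$, by (2.2) and by (2.3) with $r=\alpha$, $\varepsilon=1/K$. Integrate in $\alpha$. ∎

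Define
$$R(s,x;t,y)=C_0\Big[\big(\omega(\tau)+\tau^{-1/2}|v(s,x)|\big)g_{\Lambda\tau}(y-x)+\int_{|z|>\sqrt\tau}g_{\Lambda\tau}(y-x-z)\,\nu(dz)\Big].$$
For $|z|\le\sqrt\tau$, Taylor's formula, (Z2) and (2.1) give $|D_zZ|\le C|z|^2\tau^{-1}g_{\Lambda\tau}(y-x)$. For $|z|>\sqrt\tau$, bound the three terms of $D_zZ$ separately. We can therefore fix $C_0$, depending only on (Z2), so that for $\tau\le1$,
$$|\mathcal SZ|\le R/2,\qquad J_\tau Z+\sigma_0(\tau)Z\le R/2.\tag{2.4}$$

For $K\ge4$ let $P_\tau=G_{4\Lambda\tau,K\Lambda\tau}$. This is a convolution semigroup, and $P$ denotes the kernel $P_\tau(y-x)$. Write $\kappa=\kappa_{16\Lambda}$.

**Proposition 7.** *There is $C_1$, independent of $K$, such that if $4\Lambda\tau\le1$ and $K\Omega(4\Lambda\tau)\le1$, then*
$$Z\le C_1P,\qquad P\star R\le C_1\big(K^{-1}+\kappa(\tau)\big)P.$$

*Proof.* Constants in this proof do not depend on $K$. By Lemma 6, each of the following is at most $CP_\tau$:
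$$P_{\tau-\rho}*g_{j\Lambda\rho}\ \ (0\le\rho\le\tau,\ j=1,2),\qquad G_{2\Lambda\tau,c}\ \ (0\le c\le K\Lambda\tau),\qquad P_r\ \ (\tau/2\le r\le\tau).\tag{2.5}$$
Taking $\rho=\tau$ and $j=1$ gives $Z\le CP$. Shift time so that $s=0$.

*Jump terms.* Let $u_\rho(x)=(P_{\tau-\rho}*g_{\Lambda\rho})(y-x)$. The terms of $P\star R$ without $v$ equal
$$C_0\int_0^\tau\big(J_\rho u_\rho+\omega(\rho)u_\rho\big)\,d\rho.$$
We have $-\partial_\rho u_\rho=K\Lambda\,(L_\nu+\tfrac3K\Delta)u_\rho$, and the Gaussian parameter of $u_\rho$ is at least $\tau$. So (2.3), with $r=\rho$ and $\varepsilon=3/K$, gives
$$J_\rho u_\rho\le-\frac{\partial_\rho u_\rho}{K\Lambda}+\Big(2\omega(\rho)+\frac{3d}{2K\tau}\Big)u_\rho.$$
Integrate, using $u_0=P_\tau(y-x)$, $0\le u_\rho\le Cu_0$ and $\Omega(\tau)\le1/K$. The jump terms are then at most $CK^{-1}P_\tau(y-x)$.

*Drift term.* With $\rho=\tau-r$, we must bound
$$\int_0^\tau\!\!\int P_r(w-x)\,|v(r,w)|\,\rho^{-1/2}g_{\Lambda\rho}(y-w)\,dw\,dr.$$
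For $r\ge\tau/8$, use (2.1) with $c=2\Lambda\rho$ and $h=y-w$:
$$P_r(w-x)\,g_{\Lambda\rho}(y-w)\le C\,(P_r*g_{2\Lambda\rho})(y-x)\,g_{2\Lambda\rho}(y-w).$$
By (2.5), this range contributes at most $C\kappa(\tau)P_\tau(y-x)$.

Next let $r\in(\ell/2,\ell]$, where $\ell=2^{-j}\tau$ and $j\ge3$. Then $P_r\le CP_\ell$ and $\rho^{-1/2}g_{\Lambda\rho}\le C\tau^{-1/2}g_{\Lambda\tau}$. By (2.1) with $c=\Lambda\tau\ge8\Lambda\ell$,
$$g_{4\Lambda\ell}(w-x-\zeta)\,g_{\Lambda\tau}(y-w)\le C\,g_{8\Lambda\ell}(w-x-\zeta)\,g_{2\Lambda\tau}(y-x-\zeta).$$
Also $g_{8\Lambda\ell}\le Cg_{16\Lambda r}$, so
$$\sup_{x'}\int_{\ell/2}^\ell\!\int g_{8\Lambda\ell}(w-x')\,|v(r,w)|\,dw\,dr\le C\sqrt\ell\,\kappa(\ell).\tag{2.6}$$
Integrating in $\zeta$ against $\pi^\nu_{K\Lambda\ell}$, we find that this range contributes at most
$$C2^{-j/2}\kappa(\tau)\,G_{2\Lambda\tau,K\Lambda\ell}(y-x)\le C2^{-j/2}\kappa(\tau)\,P_\tau(y-x).$$
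Sum over $j$. ∎

## 3. Proof of Theorem 1(a)

Fix $\eta\in(0,1/2]$ with $2C_1\eta\le c_*$. Choose $K$ large and then $\tau_0$ small, so that for $\tau\le\tau_0$ Proposition 7 applies and $P\star R\le\eta P$.

Put $H=\mathcal SZ$, $q_0=Z$ and $q_{n+1}=q_n\star H$. Since $|H|\le R$, we have $|q_n|\le C_1\eta^nP$ for $\tau\le\tau_0$. Hence $q=\sum q_n$ solves the Duhamel equation, and $|q-Z|\le c_*\tau^{-d/2}$. Thus
$$|q|\le2C_1P,\qquad q\ge c_*\tau^{-d/2}\ \text{ if }|x-y|\le3\sqrt\tau.\tag{3.1}$$
The same majorants justify the uses of Fubini's theorem below.

**Chapman–Kolmogorov and (1.2).** Fix $r\in(s,t)$ and split the time integral defining $q_n$ at $r$. For $r'<r$ use $H_{r',t}=H_{r',r}Z_{r,t}$, and for $r'>r$ use induction on $n$. This gives the identity of kernels
$$(q_n)_{s,t}=\sum_{j=0}^n(q_j)_{s,r}(q_{n-j})_{r,t}.$$
Summing over $n$ gives Chapman–Kolmogorov for $\tau\le\tau_0$, and this equation extends $q$ uniquely to all times.

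With $\Theta=K\Lambda$, we have $g_{4\Lambda\tau}\le Cg_{\Theta\tau}$ and hence $P_\tau\le Cp^\nu_{\Theta\tau}$. Composing $\lceil\tau/\tau_0\rceil$ short steps proves (1.2).

**Continuity.** By (Z2), $\nabla_xZ$ is a locally uniform limit of difference quotients, so it is continuous. By dominated convergence in $z$, $H(r,w;t,y)$ is continuous in $(t,y)$.

Suppose $q_n$ is continuous, and consider the integral defining $q_{n+1}$ near a point $(s_0,x_0,t_0,y_0)$ with $t_0-s_0<\tau_0$.

- The range $r>t-\varepsilon$ contributes $O(\Omega(\varepsilon)+\kappa(\varepsilon))$, because $q_n$ is bounded there.
- The range $r<s+\varepsilon$ contributes $O(\sqrt\varepsilon)$. Indeed $R\le C(1+|v|)$ there, and we can sum (2.6) over dyadic intervals.
- On a fixed compact subinterval of $(s_0,t_0)$, $q_n$ is bounded and $g_{\Lambda(t-r)}(y-\cdot)\le Cg_{2\Lambda(t_0-r)}(y_0-\cdot)$. So dominated convergence applies.

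Thus every $q_n$ is continuous, and so is $q$ for $\tau<\tau_0$. Continuity for all times follows from Chapman–Kolmogorov, (1.2), and the tightness of the laws $p_t^\nu(x)dx$ for bounded $t$.

**Uniqueness.** Let $\tilde q$ have the three properties, with some constant $\tilde\Theta$. We may enlarge $\Lambda$ so that $\Lambda\ge\tilde\Theta$. Lemma 6 then gives $|\tilde q|\le CP$ for small $\tau$. Iterating the Duhamel equation gives $|\tilde q-\sum_{n<N}q_n|\le C2^{-N}P$. So $\tilde q=q$ for small $\tau$, and hence for all $\tau$.

Finally, (1.3) follows from (Z1) and the next lemma, with $w_s=f$ and $h_r=-\mathcal A_rf$.

**Lemma 8.** *Let $f$ and $h$ be bounded and Borel, and let $w_s=Z_{s,t}f+\int_s^tZ_{s,r}h_r\,dr$. Then*
$$w_s=Q_{s,t}f+\int_s^tQ_{s,r}(h_r-\mathcal S_rw_r)\,dr.$$

*Proof.* By Chapman–Kolmogorov we may assume $\tau\le\tau_0$. Since $\rho^{-1/2}+\omega(\rho)$ is integrable, $\mathcal S_r$ may be applied under the integrals:
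$$\mathcal S_rw_r=H_{r,t}f+\int_r^tH_{r,r'}h_{r'}\,dr'.$$
Using $q\star H=q-Z$, we get
$$\int_s^tQ_{s,r}\mathcal S_rw_r\,dr=(Q_{s,t}-Z_{s,t})f+\int_s^t(Q_{s,r}-Z_{s,r})h_r\,dr,$$
which is the claim. ∎

## 4. Proof of Theorem 1(b)

The series construction, the Chapman–Kolmogorov equation and (3.1) used only $|H|\le R$ and $P\star R\le\eta P$. They therefore hold for any operator (1.1) with the same $A$, on any time range where these two bounds hold.

### Step 1: adding jumps of finite intensity

Let $\mathcal L=\mathcal L^0+\mathcal B$, where $\mathcal L^0=\mathcal A+\mathcal S^0$ also satisfies our hypotheses and
$$\mathcal B_tf(x)=\int\big(f(x+z)-f(x)\big)h(t,x,z)\,\mu(dz),\qquad0\le h\le1,\quad\Gamma:=\mu(\mathbb R^d)<\infty.$$
Let $q^0$ be the heat kernel of $\mathcal L^0$. On a time range where both operators satisfy the two bounds above, we claim that
$$q=e^{-\Gamma\tau}\sum_{n\ge0}q^0\star\big((\mathcal B+\Gamma)q^0\big)^{\star n}.\tag{4.1}$$

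Indeed, $q=(Z+q\star\mathcal BZ)+q\star\mathcal S^0Z$. Iterating in the last term gives $q=q^0+q\star\mathcal Bq^0$. By Chapman–Kolmogorov for $q^0$,
$$F(r):=\int q(s,x;r,w)q^0(r,w;t,y)\,dw=q^0(s,x;t,y)+\int_s^r\!\!\int q(s,x;r',w)\,\mathcal Bq^0(r',w;t,y)\,dw\,dr'.$$
So $F$ is absolutely continuous, with endpoint values $q^0$ and $q$. Integrating the derivative of $e^{\Gamma(r-s)}F(r)$ shows that $\hat q=e^{\Gamma\tau}q$ satisfies
$$\hat q=q^0+\hat q\star(\mathcal B+\Gamma)q^0.$$
Now iterate. The operator $\mathcal B+\Gamma$ is positive, and it is dominated by convolution with a measure of mass $2\Gamma$. Since $P$ is a convolution semigroup, the $n$th remainder is at most $C(C\Gamma\tau)^n\|P_\tau\|_\infty/n!$. This proves (4.1).

### Step 2: positivity and a Gaussian lower bound

Let $k\ge0$. Replace $v$ by $v\mathbf 1_{|v|\le j}$ and $k$ by $k\mathbf 1_{|z|>1/j}$. The resulting operator has the form $\mathcal L^0+\mathcal B$, where $\mathcal L^0$ is a diffusion operator with bounded drift. By (Z3), uniqueness and (4.1), its heat kernel is nonnegative for short times, and hence for all times.

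As $j\to\infty$, the corresponding kernels $H^{(j)}$ converge pointwise to $H$, and they are all bounded by the original $R$. Dominated convergence in the series gives $q\ge0$.

Now chain (3.1) along the segment from $x$ to $y$. Use $n=1\vee\lceil|x-y|^2/\tau\rceil$ equal steps and balls of radius $\sqrt{\tau/n}$. This gives $q\ge c_*(\tau/n)^{-d/2}(c_*|B_1|)^{n-1}$. So there are $c_0,\lambda\in(0,1)$, depending only on $c_*$ and $d$, such that
$$q\ge c_0\,g_{\lambda\tau}(y-x),\qquad\tau\le\tau_0.\tag{4.2}$$

### Step 3: jumps above a given scale

Fix $\tau\le\tau_0$. Set $\varepsilon_j=2^{-j}\sqrt\tau$, $\mu_j=\mathbf 1_{|z|>\varepsilon_j}\nu_-$, and
$$U_j=\sum_{n\ge0}\frac{(c_0\tau)^n}{n!}\,g_{\lambda\tau}*\mu_j^{*n}.$$
Apply Step 1 with $\mu=\mu_0$ and $h=1$. The operator $\mathcal L^0=\mathcal L-\mathcal B$ has a nonnegative jump kernel, and its drift differs from $v$ by a constant. So $q^0\ge0$ by Step 2.

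For time differences at most $\tau$, (2.4) gives $|\mathcal BZ|\le R/2$, and hence $|\mathcal S^0Z|\le R$. On this range $q^0$ therefore satisfies (3.1) and (4.2) with the same constants.

Since $\Gamma\tau\le\Omega(\tau)\le1$, formula (4.1) gives $q\ge c_1U_0(y-x)$ with $c_1=c_0/e$. Apply this bound on each of $4^j$ consecutive intervals of length $\varepsilon_j^2$ and compose. We obtain
$$q(s,x;t,y)\ge c_1^{4^j}\,U_j(y-x)\qquad\text{for every }j\ge0.\tag{4.3}$$

### Step 4: recovering the small jumps

Let $\theta\in(0,c_0)$ be small. Construct a random variable $Y$ with law $\pi^{\nu_-}_{\theta\tau}$ from a Poisson point process of intensity $\theta\tau\nu_-$. Let $N_j$ and $S_j$ be the number and the sum of the points with $|z|>\varepsilon_j$, and put $W_j=Y-S_j$. Then $W_j$ is the compensated sum of the remaining points, minus $\theta\tau\int_{\varepsilon_j<|z|\le1}z\,\nu_-(dz)$. It is independent of $(N_j,S_j)$.

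From $r\omega(r)\le1$ we get $\sigma_2(\varepsilon_j^2)\le1$ and $\varepsilon_j\sigma_1(\varepsilon_j^2)\le1$. Also $e^{hu}-1-hu\le u^2(e^h-1-h)$ for $|u|\le1$ and $h>0$. Hence, for every unit vector $\mathbf e$,
$$\log\mathbb E\exp(h\,\mathbf e\cdot W_j/\varepsilon_j)\le\theta e^h4^j.$$
Take $h=\log(1/\theta)$ and apply Markov's inequality in the $2d$ coordinate directions:
$$\mathbb P\big(|W_j|>2^{j-2}\sqrt\tau\big)\le2d\,\big(e\,\theta^{1/(4\sqrt d)}\big)^{4^j}.\tag{4.4}$$
The compound Poisson formula gives, for every real $n\ge0$,
$$\mathbb E\big[g_{\lambda\tau}(w-S_j);\,N_j\ge n\big]\le(\theta/c_0)^n\,U_j(w).\tag{4.5}$$

Let $I=\min\{j\ge0:|W_j|\le2^j\sqrt\tau\}$. For small $\theta$ it is almost surely finite, by (4.4). On $\{I=j\}$, (2.1) gives
$$g_{\lambda\tau/2}(w-Y)\le2^{d/2}e^{4^j/2\lambda}\,g_{\lambda\tau}(w-S_j).$$
If $I=j\ge1$, then $|W_{j-1}|>2^{j-1}\sqrt\tau$, while $|W_{j-1}-W_j|\le2\varepsilon_jN_j$. So either $|W_j|>2^{j-2}\sqrt\tau$ or $N_j\ge4^j/8$. By independence, (4.4) and (4.5),
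$$g_{\lambda\tau/2}*\pi^{\nu_-}_{\theta\tau}\le CU_0+C\sum_{j\ge1}e^{4^j/2\lambda}\Big[\big(e\,\theta^{1/(4\sqrt d)}\big)^{4^j}+(\theta/c_0)^{4^j/8}\Big]U_j.$$

Evaluate at $y-x$ and insert $U_j(y-x)\le c_1^{-4^j}q$ from (4.3). The resulting series converges if $\theta\le\lambda/2$ is small enough in terms of $d,\lambda,c_0$. Since $g_{\theta\tau}\le Cg_{\lambda\tau/2}$, we conclude that $p^{\nu_-}_{\theta\tau}(y-x)\le Cq$ for $\tau\le\tau_0$. Chapman–Kolmogorov now gives (1.4). ∎

## 5. Proof of Theorem 2

Let $\bar D_zf(x)=\frac12\big(f(x+z)+f(x-z)\big)-f(x)$. By symmetry, $D_z$ may be replaced by $\bar D_z$ in $\mathcal L$, $L_\nu$ and $L_{\nu_-}$. Averaging (2.2) over $\pm z$ gives
$$\bar D_zu\ge-\big(1-e^{-|z|^2/4a}\big)u\qquad\text{for }u=g_a*\mu.\tag{5.1}$$
The function $\Phi'$ is nonincreasing and at most $\omega$ on $(0,1]$, so $\Phi$ is finite.

If $r\mapsto f_r$ is continuously differentiable in $C_b^2$, then
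$$Q_{s,t}f_t-f_s=\int_s^tQ_{s,r}(\partial_r+\mathcal L_r)f_r\,dr.\tag{5.2}$$
To see this, write $f_r=f_t-\int_r^t\partial_{r'}f_{r'}\,dr'$ in $\int_s^t Q_{s,r}\mathcal L_rf_r\,dr$, and use Fubini's theorem and (1.3).

Fix $y$ and $\varepsilon>0$, and let $a=t-r+\varepsilon$. For $f_r(x)=e^{\Phi(a)}p_a^\nu(y-x)$, (5.1) and $0\le1-k\le1-k_-$ give
$$(\partial_r+\mathcal L_r)f_r=-\Phi'(a)f_r-\int\bar D_zf_r\,(1-k)\,\nu(dz)\le0.$$
Thus $Q_{s,t}f_t\le f_s$ by (5.2). Since $q(s,x;t,\cdot)$ is bounded and continuous, letting $\varepsilon\to0$ proves the upper bound.

For $f_r(x)=e^{-\Phi(a)}p_a^{\nu_-}(y-x)$, we get in the same way
$$(\partial_r+\mathcal L_r)f_r=\Phi'(a)f_r+\int\bar D_zf_r\,(k-k_-)\,\nu(dz)\ge0.$$
This proves the lower bound. ∎

## 6. Proof of Theorem 3

Let $\nu_\varepsilon=\mathbf 1_{\varepsilon<|z|\le1}\nu$, and let $f=f_\varepsilon$ be a smooth probability density supported in $B_\varepsilon$.

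### Part (a)

Fix $T\in(0,1]$ and solve
$$u_t=g_t*f+\int_0^tg_{t-r}*F_r\,dr,\qquad F_r=\int(D_zu_r)^+\,\nu_\varepsilon(dz).$$
Picard iteration gives a solution in $C([0,T];C_b^1)$. Indeed, $u\mapsto F$ is globally Lipschitz from $C_b^1$ to $C_b$, and $\|g_t*F\|_{C_b^1}\le Ct^{-1/2}\|F\|_\infty$.

Let $k(t,x,z)$ be the indicator of $\{\varepsilon<|z|\le1,\ D_zu_{T-t}(x)>0\}$. Then $\mathcal S_tu_{T-t}=F_{T-t}$, so Lemma 8 gives $u_T=Q_{0,T}f$. If $\nu$ is symmetric, use $\bar D_z$ in place of $D_z$ throughout; then $k$ is even.

**Claim.** $\int_{B_1}u_T\to\infty$ as $\varepsilon\to0$.

Suppose instead that these integrals are bounded along a sequence $\varepsilon\to0$. We have $u_T\ge g_{T-r}*u_r$ and $u_T\ge\int_0^{T/2}g_{T-r}*F_r\,dr$. So, along this sequence and for some $M$,
$$\int_{B_1}u_r\le M\quad(r\le T/2),\qquad\int_0^{T/2}\!\!\int_{B_1}F_r\,dx\,dr\le M.\tag{6.1}$$
Since $u_r\ge g_r*f$, we also have $\int_{B_{\sqrt r}}u_r\ge c_d>0$ for $r\ge\varepsilon^2$.

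Choose $0\le\psi\in C_c^\infty$, supported in some $B_N$, with $\nabla^2\psi\ge I$ on $B_2$ and $\nabla^2\psi\ge-\frac{c_d}{2M}I$ everywhere. One can take $\psi(x)=12\,\zeta(x/N)\sqrt{1+|x|^2}$ with a fixed cutoff $\zeta$ and $N$ large, because the Hessian is $O(1/N)$ where the cutoff varies.

Put $\psi_r(x)=\psi(x/\sqrt r)$ and $r_0=(T/2)\wedge(N+1)^{-2}$. For $\varepsilon<|z|\le\sqrt r\le\sqrt{r_0}$, Taylor's formula gives
$$D_{\pm z}\psi_r\ge\frac{|z|^2}{2r}\Big(\mathbf 1_{B_{\sqrt r}}-\frac{c_d}{2M}\mathbf 1_{B_1}\Big).$$
Hence
$$\|\psi\|_\infty\int_{B_1}(D_zu_r)^+\ge\int\psi_r\,D_zu_r=\int u_r\,D_{-z}\psi_r\ge\frac{c_d|z|^2}{4r}.$$
Integrating in $r$ and $z$ and using (6.1), we obtain
$$\int_{\varepsilon<|z|\le\sqrt{r_0}}|z|^2\log\frac{r_0}{|z|^2}\,\nu(dz)\le\frac{4M\|\psi\|_\infty}{c_d}.$$
Letting $\varepsilon\to0$ contradicts the failure of (L). This proves the claim.

Now let $t_n=1-2^{-n}$, and put $k=0$ on $[0,t_1)$. Suppose $k$ has been defined on $[0,t_n)$. By Theorem 1(b), $q(0,0;t_n,\cdot)$ is bounded below on $B_1$ by some $\gamma_n>0$. On $[t_n,t_{n+1})$ use the time-shifted construction above, with $T=t_{n+1}-t_n$ and with $\varepsilon\le1/n$ so small that $\int_{B_1}u_T\ge n/\gamma_n$. Then
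$$\int q(0,0;t_{n+1},y)f(y)\,dy=\int q(0,0;t_n,x)\,u_T(x)\,dx\ge n.$$
So $q(0,0;t_{n+1},y)\ge n$ for some $|y|\le1/n$. ∎

### Part (b)

Suppose (1.2) holds with constants independent of $k$, and fix $\gamma>C$. Let $\Gamma$ be the mass of $\nu_\varepsilon$. The map
$$u\mapsto(\gamma+\Gamma-\Delta)^{-1}\Big(f+\int\max\Big\{u,\frac{u(\cdot+z)+u(\cdot-z)}2\Big\}\,\nu_\varepsilon(dz)\Big)$$
is a contraction of $C_b$ with constant $\Gamma/(\gamma+\Gamma)$. Its fixed point satisfies
$$u=(\gamma-\Delta)^{-1}(f+F),\qquad F=\int(\bar D_zu)^+\,\nu_\varepsilon(dz).$$

Let $k(x,z)$ be the indicator of $\{\varepsilon<|z|\le1,\ \bar D_zu(x)>0\}$, so that $\mathcal Su=F$. Apply Lemma 8 with $w_r=e^{-\gamma r}u$ and $h_r=e^{-\gamma r}(f+F)$, and let $t\to\infty$. This gives $u=\int_0^\infty e^{-\gamma r}Q_{0,r}f\,dr$. By (1.2), $u$ is integrable, and
$$\int(f+F)=\gamma\int u\le M$$
with $M$ independent of $\varepsilon$.

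Fix $z$ with $\rho=|z|\in(\varepsilon,1]$, and choose coordinates in which $z=\rho e_1$. Let $\zeta\ge0$ be a fixed smooth radial cutoff equal to one on $B_2$, and put
$$V(x)=\zeta(x)\,(x_1^2-x_2^2)\log\frac1{|x|^2+\rho^2}.$$
The polynomial is harmonic, and the $j$th derivatives of the logarithm are $O(|x|^{-j})$ for $j=1,2$. So, uniformly in $\rho$,
$$|(\gamma-\Delta)V|\le C,\qquad\partial_1^2V=2\zeta\log\frac1{|x|^2+\rho^2}+O(1).$$
The second estimate gives $\bar D_zV\ge\rho^2\big(2\log(1/\rho)\mathbf 1_{B_\rho}-C\big)$. Since $\int\bar D_zu=0$,
$$2C\int(\bar D_zu)^+\ge\int\bar D_zu\,(\gamma-\Delta)V=\int(f+F)\,\bar D_zV\ge\rho^2\big(2\log(1/\rho)-CM\big).$$
Integrating against $\nu_\varepsilon$ bounds $\int|z|^2\log(1/|z|)\,\nu_\varepsilon(dz)$ uniformly in $\varepsilon$. This contradicts the failure of (L). ∎

## 7. Proof of Corollary 4

Wang's kernel is given by the same Duhamel series as ours. So part (a) is Theorem 2 with $\nu=M|z|^{-d-\beta}dz$ and $\nu_-=m|z|^{-d-\beta}dz$.

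For part (b), apply Theorem 1 with
$$\nu=M|z|^{-d-\beta}\mathbf 1_{B_1}dz,\qquad \nu_-=m\mathbf 1_{B_1}dz.$$
By rotational invariance it suffices to bound $p_t^\nu(x)$ above and $p_t^{\nu_-}(x)$ below, for $x=re_1$ and $t$ a fixed multiple of $\tau$. Put $\alpha=(d+1)/2$ and $\ell=\log(er/\tau)\ge1$. Then
$$e^{-(1+\alpha)\ell}\le\vartheta=e^{-\ell}\ell^{-\alpha}\le\tau,\qquad t\ell^2\le te^\ell\le Cr.$$

**Upper bound.** For $\varepsilon\in(0,1)$ write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to $B_\varepsilon$. The measure $\nu''$ has a bounded density, and
$$p_t^\nu=e^{-t\nu''(\mathbb R^d)}\sum_{n\ge0}\frac{t^n}{n!}\,p_t^{\nu'}*(\nu'')^{*n}.\tag{7.1}$$
For $\xi\ge0$ we have $g_t(w)\le t^{-d/2}e^{t\xi^2-\xi w_1}$ and $\int(\cosh\xi z_1-1)\,\nu'(dz)\le C_\varepsilon e^{\varepsilon\xi}$. Taking $\xi=\ell/\varepsilon$ and using rotational invariance gives
$$p_t^{\nu'}(w)\le C_\varepsilon^r\,t^{-d/2}e^{-\ell|w|/\varepsilon}\qquad\text{for all }w.\tag{7.2}$$
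With $1/\varepsilon=d/2+1+\alpha$, the term $n=0$ of (7.1) is at most $C^r\vartheta^r\le C^r\tau\vartheta^{r-1}$ at $x$.

The remaining terms sum to at most
$$t\,(\nu''*p_t^\nu)(x)\le Ct\int_{w_1\ge r-1}p_t^\nu(w)\,dw.$$
The section of $B_1$ at $z_1=1-h$ has measure $O(h^{(d-1)/2})$. Hence $\int(\cosh\xi z_1-1)\,\nu(dz)\le Ce^\xi\xi^{-\alpha}$ for $\xi\ge1$. Markov's inequality with $\xi=\log(1/\vartheta)\in[\ell,(1+\alpha)\ell]$ bounds the last integral by
$$\vartheta^{r-1}\exp\big(t\xi^2+Cte^\xi\xi^{-\alpha}\big)\le C^r\vartheta^{r-1}.$$

**Lower bound.** For every $n\ge0$,
$$p_t^{\nu_-}\ge c\,\frac{(mt)^{n+1}}{(n+1)!}\,g_t*\mathbf 1_{B_1}^{*(n+1)}.\tag{7.3}$$
Take $h=1/(10\ell)$, $n=\lfloor r/(1-5h)\rfloor$ and $\rho=r/(n+1)\le1-5h$. Let
$$E=[-h,h]\times\big[-\sqrt{h/d},\sqrt{h/d}\,\big]^{d-1}.$$
Then $\rho e_1+E\subset B_{1-h}$, because $(1-4h)^2+h\le(1-h)^2$.

Choose $\zeta_1,\dots,\zeta_n\in E$ successively, giving each coordinate the sign opposite to that of the current partial sum. All partial sums then lie in $E$, and the set of such choices has measure $(2^{-d}|E|)^n$. For $|w|\le h$, the vectors $\rho e_1+\zeta_i$ and $\rho e_1-\sum_i\zeta_i-w$ lie in $B_1$ and add up to $x-w$. Therefore
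$$\mathbf 1_{B_1}^{*(n+1)}(x-w)\ge(c\,\ell^{-\alpha})^n\qquad\text{for }|w|\le h.$$
Moreover $\int_{B_h}g_t\ge cr^{-d/2}$, $n\le r+r/\ell$ and $(n+1)!\le(3r)^n$. So (7.3) gives $p_t^{\nu_-}(x)\ge C^{-r}\tau\vartheta^{r+r/\ell}$. Since $\vartheta^{1/\ell}\ge e^{-1-\alpha}$, the lower bound follows.

**Fixed non-integer $r>1$.** Let $N=\lceil r\rceil$. The terms $n\ge N$ of (7.1) sum to $O(t^N)$. The terms $n<N$ involve $p_t^{\nu'}(w)$ only for $|w|\ge r-N+1>0$, so they are $O(t^N)$ by (7.2) with $\varepsilon$ small. The matching lower bound follows from (7.3), because $g_t*\mathbf 1_{B_1}^{*N}(x)\to\mathbf 1_{B_1}^{*N}(x)>0$ as $t\to0$. ∎

## References

[BR] J. Bergenthum, L. Rüschendorf, *Comparison of semimartingales and Lévy processes*, Ann. Probab. 35 (2007); arXiv:math/0703793.

[BS] K. Bogdan, K. Szczypkowski, *Gaussian estimates for Schrödinger perturbations*, Studia Math. 221 (2014).

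[CHXZ] Z.-Q. Chen, E. Hu, L. Xie, X. Zhang, *Heat kernels for non-symmetric diffusion operators with jumps*, J. Differential Equations 263 (2017). Theorem numbers refer to arXiv:1611.05762.

[CK] Z.-Q. Chen, T. Kumagai, *A priori Hölder estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps*, Rev. Mat. Iberoam. 26 (2010); arXiv:0808.4010.

[CM] Z.-Q. Chen, X. Meng, *Harnack inequalities and Hölder regularities for non-local operators with diffusive components*, arXiv:2612.12972.

[H] R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993).

[KNT] A. Kohatsu-Higa, E. Nualart, N. K. Tran, *Density estimates for jump diffusion processes*, Appl. Math. Comput. 420 (2022).

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[M] P.-A. Meyer, *Renaissance, recollements, mélanges, ralentissement de processus de Markov*, Ann. Inst. Fourier 25 (1975).

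[SV] R. Song, Z. Vondraček, *Parabolic Harnack inequality for the mixture of Brownian motion and stable process*, Tohoku Math. J. 59 (2007).

[W] J.-M. Wang, *Laplacian perturbed by non-local operators*, Math. Z. 279 (2015); arXiv:1402.6477.
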